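\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\la}{\lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pp}[2]{(#1|#2)}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Bounded Hall--Littlewood sums]{Bounded Hall--Littlewood sums and Rogers--Ramanujan identities of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate Warnaar's A$_2$ sum for Hall--Littlewood functions with arbitrary bounds on the largest parts, and reduce the bounded A$_n$ sum to the unbounded one for all $n$ and all alphabets. We find the exact denominator of the unbounded A$_n$ sum, which for $n\geq 3$ rules out a determinant of A$_2$-like products. The bounded A$_2$ identity specializes to the character of every integrable highest weight module of A$_{N-1}^{(1)}$, and so to Rogers--Ramanujan identities of every rank and level.
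\end{abstract}

\maketitle

\section{Introduction}

Stembridge \cite{St} showed that the Rogers--Ramanujan identities
\[
\sum_{n\geq 0}\frac{q^{n^2+\sigma n}}{(q;q)_n}
=\frac{1}{(q^{1+\sigma};q^5)_\infty(q^{4-\sigma};q^5)_\infty},\qquad \sigma=0,1,
\]
come from a sum of Hall--Littlewood polynomials $P_\la(x;q)$ in which the largest part of $\la$ is bounded. Such sums have since produced character formulas and Rogers--Ramanujan identities for several infinite families of affine Lie algebras \cite{BW,GOW,RW}. For type A$_n^{(1)}$, however, the Hall--Littlewood side in these works is a limit of a single polynomial instead of a sum.

In his proof of the A$_2$ Rogers--Ramanujan identities of \cite{ASW}, Warnaar \cite[Theorem 1.1]{W06} found that
\begin{multline}\label{A2}
\sum_{\la,\mu}q^{n(\la)+n(\mu)-\pp{\la'}{\mu'}}P_\la(x;q)P_\mu(y;q)\\
=\Phi(x,y):=\prod_i\frac1{1-x_i}\prod_j\frac1{1-y_j}\prod_{i,j}\frac{1-x_iy_j}{1-x_iy_j/q}.
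\end{multline}
Here $n(\la)=\sum_j\binom{\la_j'}{2}$ and $\pp{\la}{\mu}=\sum_j\la_j\mu_j$. He asked for a version with $\la_1\leq k_1$ and $\mu_1\leq k_2$, and whether it would lead to new $q$-series identities \cite[Section 6.3]{W06}. He also asked for the A$_n$ version, and suggested that it might be a determinant of infinite products \cite[Section 6.2]{W06}.

Another proof of \eqref{A2} is given in \cite{La}. Extensions to Macdonald polynomials appear in \cite{W10} and, for A$_n$ with specialized inner alphabets, in \cite{ARW}. To our knowledge the bounded problem has remained open, except for principally specialized alphabets \cite{F1,F2}.

Both questions concern the sum
\begin{equation}\label{An}
Z_{\mathbf k}(X)=\sum_{\substack{\la^{(1)},\dots,\la^{(n)}\\ \la^{(a)}_1\leq k_a}}
\prod_{a=1}^n q^{n(\la^{(a)})-\pp{{\la^{(a)}}'}{{\la^{(a+1)}}'}}P_{\la^{(a)}}(x^{(a)};q),
\end{equation}
where $\la^{(n+1)}=0$, the $k_a$ are non-negative integers, and $X$ is the disjoint union of finite alphabets $x^{(1)},\dots,x^{(n)}$. The letters of $x^{(a)}$ are said to have \emph{colour} $a$. We write $Z_k$ when all bounds equal $k$, and $Z$ when there are no bounds. The series $Z$ is a rational function, given explicitly by \eqref{strict} below, and for $n=2$ it is $\Phi$.

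Let $I\subset X$ have $d_a$ letters of colour $a$, and put $d_0=d_{n+1}=0$. For $J$ disjoint from $I$ define
\[
w(I)=q^{\sum_a\left(\binom{d_a}2-d_ad_{a+1}\right)}\prod_{x\in I}x,\qquad
\pi(I,J)=\prod_{\substack{x\in I,\ y\in J\\ \text{of equal colour}}}\frac{x-qy}{x-y}.
\]
For any $J\subset X$, let $J^I$ arise from $J$ by replacing each letter $x$, of colour $a$ say, by the following letter of the same colour:
\[
x^I=\frac{w(I\triangle\{x\})}{w(I)}=
\begin{cases}
x\,q^{d_a-d_{a-1}-d_{a+1}}&\text{if }x\notin I,\\
x^{-1}q^{1-d_a+d_{a-1}+d_{a+1}}&\text{if }x\in I.
\end{cases}
\]

\begin{theorem}\label{main}
For all $n\geq1$ and $k\geq 0$,
\begin{equation}\label{equal}
Z_k(X)=\sum_{I\subset X}w(I)^k\,\pi(I,X-I)\,Z(I^I)\,Z\bigl((X-I)^I\bigr).
\end{equation}
More generally, let $h_1<\dots<h_p$ be the distinct values among $k_1,\dots,k_n$, and let $h_0=-1$. Then
\begin{multline}\label{general}
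Z_{\mathbf k}(X)=\sum\prod_{i=1}^p w(I_i)^{h_i-h_{i-1}-1}\,w(S_{i+1})\,
\pi(I_i,S_i-I_i)\,\pi(S_{i+1},I_i-S_{i+1})\\
\times Z\bigl((S_i-I_i)^{I_i}\bigr)\,Z\bigl((I_i-S_{i+1})^{I_i}\bigr).
\end{multline}
The sum is over all chains $X=S_1\supset I_1\supset S_2\supset\dots\supset I_p\supset S_{p+1}=\emptyset$ in which $S_i$ contains only colours $a$ with $k_a\geq h_i$.
\end{theorem}

The case $n=1$ is \cite[Theorem 6.1]{W06}. For principally specialized alphabets, \eqref{equal} is the quasi-classical decomposition of Feigin, Feigin, Jimbo, Miwa and Mukhin \cite{F2}. For $n=2$, every $Z$ on the right is a product by \eqref{A2}, and the bounded problem is solved in closed form (Corollaries \ref{C1} and \ref{C3}). One consequence is that the bounded A$_2$ sum is an A$_1$ sum. For $y=(y_1,\dots,y_m)$,
\begin{multline}\label{A2A1}
\sum_{\la_1,\mu_1\leq k}q^{n(\la)+n(\mu)-\pp{\la'}{\mu'}}P_\la(x;q)P_\mu(y;q)\\
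=\bigl(q^{\binom m2}y_1\cdots y_m\bigr)^k\sum_{\nu_1\leq k}q^{n(\nu)-m\abs{\nu}}P_\nu(x,q/y_1,\dots,q/y_m;q).
\end{multline}

For general $n$, a change of variables turns $Z$ into the series of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}, which is a formal infinite product governed by Kac polynomials. That description does not locate the poles of $Z$, and our second theorem does. Call a non-empty $I\subset X$ \emph{admissible} if $\abs I=1$, or if the following three conditions hold:
\begin{itemize}
\item[(i)] the colours occurring in $I$ form an interval;
\item[(ii)] $d_a\leq d_{a-1}+d_{a+1}$ for all $a$;
\item[(iii)] $(d_1,\dots,d_n)$ is not of the form $(0,\dots,0,m,m,0,\dots,0)$ with $m\geq2$.
\end{itemize}

\begin{theorem}\label{poles}
In lowest terms over $\mathbb Q(q)$, the denominator of $Z(X)$ is the product of $1-w(I)$ over all admissible $I\subset X$.
\end{theorem}

For $n=2$ this is the denominator of \eqref{A2}. For $n\geq3$ admissible sets can be arbitrarily large, and this excludes a determinant of products like $\Phi$ (Corollary \ref{C4}).

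It was suggested in \cite{W06} that Rogers--Ramanujan identities of higher rank would require the A$_n$ sum. We find that the bounded A$_2$ sum already gives identities of every rank. Let $\theta(z;q)=(z;q)_\infty(q/z;q)_\infty$, and let $P_{\la,\nu}(x;q)$ be the coefficient of the Schur function $s_\nu(\xi)$ in $P_\la(x,\xi;q)$. In particular $P_{\la,0}=P_\la$.

\begin{theorem}\label{RR}
Let $N\geq2$, $k\geq1$ and $K=k+N$. Let $\nu$ be a partition with $\nu_1\leq k$ and $\nu_N=0$, and let $y$ consist of all $q^j$ with $j\geq1$ and $N\nmid j$. Then
\begin{multline*}
\sum_{\la_1,\mu_1\leq k}q^{N\sum_j\binom{\la'_j-\mu'_j+1}2}P_{\la,\nu}(y;q^N)P_\mu(y;q^N)\\
=q^{n(\nu)+\abs\nu}\,\frac{(q^N;q^N)_\infty(q^K;q^K)_\infty^{N-1}}{(q;q)_\infty^N}
\prod_{1\leq i<j\leq N}\theta(q^{\nu_i-\nu_j+j-i};q^K).
\end{multline*}
\end{theorem}

For $N=3$ the products are $(q^3;q^3)_\infty$ times those of \cite{ASW,W25}. Huang, Lau and Ono \cite{HLO} recently found positive multisums for these products with the factor $(q^N;q^N)_\infty/(q;q)_\infty$ removed, for one weight $\nu$ for each coprime pair $(N,k)$. Theorem \ref{RR} retains that factor but covers all $N$, $k$ and $\nu$, so neither result contains the other.

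Section \ref{S2} collects the facts on Hall--Littlewood functions that we use. Section \ref{S3} draws consequences from Theorems \ref{main} and \ref{poles}, which are proved in Section \ref{S4}. Section \ref{S5} derives the character formula behind Theorem \ref{RR}, and Section \ref{S6} describes what we have not been able to do.

\section{Hall--Littlewood functions}\label{S2}

We follow \cite[Chapter III]{M}. Write $(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$ and $b_\la(q)=\prod_{i\geq1}(q;q)_{m_i(\la)}$, where $m_i(\la)$ is the multiplicity of $i$ in $\la$. For $x=(x_1,\dots,x_m)$ and $\ell(\la)\leq m$,
\begin{equation}\label{def}
P_\la(x;q)=\sum_\alpha x^\alpha\prod_{\alpha_i>\alpha_j}\frac{x_i-qx_j}{x_i-x_j},
\end{equation}
where $\alpha$ runs over the distinct rearrangements of $(\la_1,\dots,\la_m)$. If $\ell(\la)>m$ then $P_\la(x;q)=0$. These polynomials are symmetric and homogeneous of degree $\abs\la$, have coefficients in $\mathbb Z[q]$, and extend to infinite alphabets. The case $y=0$ of \eqref{A2} is
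\begin{equation}\label{A1}
\sum_\la q^{n(\la)}P_\la(x;q)=\prod_i\frac1{1-x_i}.
\end{equation}

We use the principal specialization
\begin{equation}\label{spec}
P_\la(1,q,\dots,q^{m-1};q)=\frac{q^{n(\la)}(q;q)_m}{(q;q)_{m-\ell(\la)}\,b_\la(q)}.
\end{equation}
If $x$ consists of the letters $u_cq^j$ with $1\leq c\leq m$ and $j\geq0$, then \cite[Proposition 4.1]{HK} gives
\begin{equation}\label{mod}
P_\la(x;q)=\frac1{b_\la(q)}\sum\prod_{c=1}^m\prod_{i\geq1}
u_c^{\kappa^c_i-\kappa^{c-1}_i}q^{\binom{\kappa^c_i-\kappa^{c-1}_i}2}
\qbin{\kappa^c_i-\kappa^{c-1}_{i+1}}{\kappa^c_i-\kappa^{c-1}_i},
\end{equation}
summed over partitions $0=\kappa^0\subset\dots\subset\kappa^m=\la'$. The bracket is a $q$-binomial coefficient.

Finally, let $\xi=(\xi_1,\dots,\xi_m)$ and $\ell(\nu)\leq m$. Then $P_{\la,\nu}(x;q)$ is the coefficient of $\prod_i\xi_i^{\nu_i+m-i}$ in $P_\la(x,\xi;q)\prod_{i<j}(\xi_i-\xi_j)$. It is homogeneous of degree $\abs\la-\abs\nu$, with coefficients in $\mathbb Z[q]$.

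\section{Consequences of Theorems \ref{main} and \ref{poles}}\label{S3}

In the first three corollaries $n=2$ and $X=x\cup y$, where $x=(x_1,\dots,x_l)$ and $y=(y_1,\dots,y_m)$.

\begin{corollary}\label{C1}
Let $z=(x_1,\dots,x_l,q/y_1,\dots,q/y_m)$. Then
\[
Z_k(X)=\prod_{j=1}^m\Bigl(\frac{y_j}q\Bigr)^k\sum_S q^{k\binom d2}
\prod_{i\in S}\frac{z_i^k}{1-q^{1-d}/z_i}\prod_{j\notin S}\frac1{1-q^dz_j}
\prod_{\substack{i\in S\\ j\notin S}}\frac{z_i-qz_j}{z_i-z_j},
\]
where $S$ runs over the subsets of $\{1,\dots,l+m\}$ and $d=\abs S-m$.
\end{corollary}

\begin{proof}
Let $I\subset x$ and $J\subset y$, and put $d=\abs I-\abs J$. By \eqref{A2}, the term of \eqref{equal} indexed by $I\cup J$ is
\[
w(I\cup J)^k\,\pi(I,x-I)\,\pi(J,y-J)\,\Phi(q^{1-d}/I,\,q^{1+d}/J)\,\Phi\bigl(q^d(x-I),\,q^{-d}(y-J)\bigr).
\]
Here $w(I\cup J)=q^{\binom d2}\prod_{x_i\in I}x_i\prod_{y_j\in J}(y_j/q)$.

Let $S$ index the letters of $I$ together with the letters $q/y_j$ for $y_j\notin J$. The one-letter factors of the two functions $\Phi$ give the two single products. The double product comes from the factors $\pi$ and from
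\[
\frac{1-q^2/x_iy_j}{1-q/x_iy_j}=\frac{x_i-q(q/y_j)}{x_i-q/y_j},\qquad
\frac{1-x_iy_j}{1-x_iy_j/q}=\frac{q/y_j-qx_i}{q/y_j-x_i}.\qedhere
\]
\end{proof}

For small $x$ and $y$, only the term with $I=J=\emptyset$ survives as $k\to\infty$, and we return to \eqref{A2}.

\begin{corollary}
Identity \eqref{A2A1} holds.
\end{corollary}

\begin{proof}
Apply Corollary \ref{C1} with $q^{-m}z$ as first alphabet and an empty second alphabet. Since $\binom{\abs S}2-m\abs S=\binom d2-\binom{m+1}2$, the two sums over $S$ agree up to the stated factor.
\end{proof}

With unequal bounds a determinant appears. By symmetry we may assume that $k_1<k_2$.

\begin{corollary}\label{C3}
For $k_1<k_2$,
\begin{multline*}
Z_{(k_1,k_2)}(X)=\sum_{I\subset x}\ \sum_{L\subset M\subset y}
w(I\cup M)^{k_1}w(L)^{k_2-k_1}\pi(I,x-I)\,\pi(M,y-M)\,\pi(L,M-L)\\
\times\frac{\Phi\bigl(q^{r-s}(x-I),\,q^{s-r}(y-M)\bigr)}
{\prod_{u\in I}(1-q^{1-r+s}/u)\prod_{v\in L}(1-q^{1-t}/v)}\cdot
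\frac{\det\bigl(v^{i-1}(f(v)+q^{s-t-i}g(v))\bigr)}{\det(v^{i-1})}.
\end{multline*}
Here $r=\abs I$, $s=\abs M$ and $t=\abs L$, the determinants are indexed by $1\leq i\leq s-t$ and $v\in M-L$, and
\[
f(v)=\frac1{1-q^{1+r-s}/v}\prod_{u\in I}\frac{uv-q^2}{uv-q},\qquad g(v)=\frac{q^tv}{1-q^tv}.
\]
\end{corollary}

\begin{proof}
In \eqref{general} write $I_1=I\cup M$, $I_2=L$ and $S_2=L\cup H$, with $H\subset M-L$. We have
\begin{gather*}
w(S_2)=w(L)\,q^{\binom{\abs H}2}\prod_{v\in H}q^tv,\\
\pi(S_2,M-S_2)\,\pi(L,H)=\pi(L,M-L)\,\pi(H,M-L-H).
\end{gather*}
After \eqref{A2} is applied, we obtain the claim with the ratio of determinants replaced by
\[
\sum_{H\subset M-L}q^{\binom{\abs H}2}\pi(H,M-L-H)\prod_{v\in H}g(v)\prod_{v\in M-L-H}f(v).
\]

Now expand the upper determinant by linearity in each column, taking the $g$-term in the columns $v\in H$. This gives $q^{(s-t-1)\abs H}\prod g\prod f$ times a Vandermonde determinant in which the letters of $H$ are divided by $q$. The ratio of that determinant to $\det(v^{i-1})$ is
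\[
q^{-\binom{\abs H}2-\abs H(s-t-\abs H)}\,\pi(H,M-L-H).
\]
The powers of $q$ combine to $q^{\binom{\abs H}2}$, as required.
\end{proof}

Our last corollary concerns the determinant proposed in \cite[Section 6.2]{W06}. In \eqref{A2} each factor involves at most two letters, however large the alphabets are.

\begin{corollary}\label{C4}
Let $n\geq3$. There is no integer $D$ such that, for alphabets of all sizes, $Z(X)$ is a finite sum of products whose factors are polynomials, or reciprocals of polynomials, in at most $D$ letters each. In particular $Z(X)$ is not a determinant of such products.
\end{corollary}

\begin{proof}
Every irreducible polar hypersurface of such an expression involves at most $D$ letters. A set $I$ with $(d_1,\dots,d_n)=(m,m,m,0,\dots,0)$ is admissible. Hence $Z$ has a pole along $w(I)=1$, which is irreducible and involves $3m$ letters.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{poles}}\label{S4}

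\subsection{Proof of Theorem \ref{main}}
The argument is a form of Macdonald's partial fraction method \cite[pp.~231--234]{M}, organized around a triangular operator.

Let $B=C-\mathrm{Id}$, where $C$ is the A$_n$ Cartan matrix, and write $B_{xy}=B_{ab}$ if $x$ and $y$ have colours $a$ and $b$. Then
\[
w(I)=\prod_{x\in I}x\prod_{\{x,y\}\subset I}q^{B_{xy}},
\]
where the second product is over two-element subsets. Counting pairs gives
\begin{equation}\label{cocycle}
w(J^I)=w(I\triangle J)/w(I)\qquad\text{if } J\subset I\text{ or }J\cap I=\emptyset.
\end{equation}
The substitution $x\mapsto x^I$ is an automorphism of the field $\mathbb Q(q,X)$. It preserves $\pi(J,J')$ if $J$ and $J'$ avoid $I$, and sends it to $\pi(J',J)$ if both lie in $I$.

Insert \eqref{def} into \eqref{An}, and let $J_j$ be the set of letters whose exponent is at least $j$. Then $J_j$ has ${\la^{(a)}_j}'$ letters of colour $a$. Hence
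\begin{equation}\label{chain}
Z_{\mathbf k}(X)=\sum_{X=J_0\supset J_1\supset\cdots}\ \prod_{j\geq1}w(J_j)\,\pi(J_j,J_{j-1}-J_j),
\end{equation}
where $J_j$ has no letter of colour $a$ once $j>k_a$.

Without bounds, the sum is over all chains that are eventually empty. It converges as a power series after multiplication by the Vandermonde products of the $x^{(a)}$. Summing over the number of times each set is repeated, we get
\begin{equation}\label{strict}
Z(X)=\sum_{p\geq0}\ \sum_{X=G_0\supset G_1\supsetneq\dots\supsetneq G_p\neq\emptyset}\ \prod_{i=1}^p\frac{w(G_i)}{1-w(G_i)}\,\pi(G_i,G_{i-1}-G_i),
\end{equation}
where the term $p=0$ is $1$. So $Z$ is rational.

On functions $f$ from the subsets of $X$ to $\mathbb Q(q,X)$, define
\[
(Tf)(S)=\sum_{J\subset S}w(J)\,\pi(J,S-J)f(J).
\]
By \eqref{chain}, $Z_k=T^k\mathbf 1$ and $TZ=Z$, where $\mathbf 1$ is the constant function.

\begin{lemma}\label{eig}
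Let $R_I(S)=\pi(I,S-I)\,Z((S-I)^I)$ if $S\supset I$, and let $R_I(S)=0$ otherwise. Then $TR_I=w(I)R_I$.
\end{lemma}

\begin{proof}
Only the sets $J=I\cup H$ with $H\subset S-I$ contribute to $(TR_I)(S)$. For these, $w(J)=w(I)w(H^I)$ and
\[
\pi(J,S-J)\,\pi(I,H)=\pi(I,S-I)\,\pi(H,S-I-H).
\]
The claim is therefore the equation $TZ=Z$ for the alphabet $(S-I)^I$.
\end{proof}

Since $R_I(I)=1$, the $R_I$ form a unitriangular basis. Write $\mathbf 1=\sum_Ic_IR_I$, so that $c_\emptyset=1$. Then, for all $S\subset X$ and $k\geq0$,
\begin{equation}\label{exp}
Z_k(S)=\sum_{I\subset S}c_I\,w(I)^kR_I(S).
\end{equation}
The $w(I)$ are distinct, so the sequences $(w(I)^k)_{k\geq0}$ are linearly independent. In \eqref{exp} the coefficient of $w(S)^k$ is $c_S$, and the coefficient of $1^k$ is $Z(S)$.

In \eqref{chain} for $Z_k(S)$, replace each exponent $\alpha$ by $k-\alpha$. This replaces the chain $(J_j)$ by $(S-J_{k+1-j})$ and reverses the order of every pair of letters. By \eqref{cocycle}, $w(J)=w(S)\,w((S-J)^S)$. Hence
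\[
Z_k(S)=w(S)^kZ_k(S^S).
\]
Expand the right side by \eqref{exp} with $x\mapsto x^S$. The coefficient of $w(S)^k$ is then $Z(S^S)$. So $c_S=Z(S^S)$, which proves \eqref{equal}.

For unequal bounds, fix $S\supset S'$ and $h\geq0$. Sum
\[
\prod_{j=1}^hw(J_j)\prod_{j=1}^{h+1}\pi(J_j,J_{j-1}-J_j)
\]
over the chains $S=J_0\supset\dots\supset J_{h+1}=S'$. Removing $S'$ from every set shows that the result is $w(S')^h\,\pi(S',S-S')\,Z_h((S-S')^{S'})$.

Apply \eqref{equal} to the last factor, indexing its terms by $I-S'$ with $S'\subset I\subset S$. By \eqref{cocycle}, the subset $(I-S')^{S'}$ has weight $w(I)/w(S')$, and the substitution attached to it sends $x^{S'}$ to $x^I$. The sum thus equals
\[
\sum_{S'\subset I\subset S}w(I)^h\,\pi(I,S-I)\,\pi(S',I-S')\,Z\bigl((S-I)^I\bigr)Z\bigl((I-S')^I\bigr).
\]

Finally, cut the chain in \eqref{chain} at the sets $S_i=J_{h_{i-1}+1}$. The bounds hold exactly when $S_{p+1}=\emptyset$ and each $S_i$ has only colours with $k_a\geq h_i$. There are $h_i-h_{i-1}-1$ sets between $S_i$ and $S_{i+1}$. Applying the last formula to each segment gives \eqref{general}. \qed

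\medskip

This proof used only that $B$ is a symmetric integer matrix. So Theorem \ref{main} holds for any such $B$, with $w$ as above and $Z_{\mathbf k}$ defined by \eqref{chain}.

Take $B=C-\mathrm{Id}$ for an arbitrary symmetric integer matrix $C$, and let $x^{(a)}=(z_a,z_aq,\dots,z_aq^{m_a-1})$. By \eqref{spec}, $Z_k$ is $\prod_a(q;q)_{m_a}$ times the fermionic sum $I_{C,m}(q,z|0,k)$ of \cite{F2}. In \eqref{equal} only initial segments $I$ survive, and for these $\pi(I,X-I)=\prod_a\qbin{m_a}{d_a}$. The result is the decomposition of fermionic sums on a finite interval conjectured in \cite[Section 2]{F2}, where Cartan matrices are treated.

\subsection{Proof of Theorem \ref{poles}}
By \eqref{strict}, multiplying $Z(X)$ by $\prod_{I\neq\emptyset}(1-w(I))$ and by the Vandermonde products gives a polynomial. It is antisymmetric in each colour, so the Vandermonde products cancel. The polynomials $1-w(I)$ are irreducible and pairwise non-associate. It remains to decide which of them occur.

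Put $Z^*(I)=(1-w(I))Z(I)$. This is the part of \eqref{strict} for $Z(I)$ in which $G_1\neq I$. Only chains through $I$ contribute to a pole of $Z(X)$ along $w(I)=1$. Cutting them at $I$ and using \eqref{cocycle}, we find on this hypersurface
\[
(1-w(I))Z(X)=\pi(I,X-I)\,Z\bigl((X-I)^I\bigr)\,Z^*(I).
\]
The first two factors on the right do not vanish identically there. We may therefore assume that $I=X$. By \eqref{A1} we may also assume that at least two colours occur. Let $d=(d_1,\dots,d_n)$ count the colours of $X$.

\medskip
\emph{Admissible sets give poles.} Let $0\leq e\leq d$ componentwise, and put $t_a=e_a/d_a$ if $d_a>0$ and $t_a=0$ otherwise. Expanding both sides shows that
\[
-e^{\mathsf T}B(d-e)=\sum_at_a(1-t_a)\,d_a(d_{a-1}+d_{a+1}-d_a)+\sum_ad_ad_{a+1}(t_a-t_{a+1})^2.
\]
This is non-negative by (ii). Suppose that it vanishes for some $e\neq0,d$. By (i), the $t_a$ have a common value in $(0,1)$ on the support of $d$. So $d_a=d_{a-1}+d_{a+1}$ on that support. Starting at its left end, we see that the non-zero part of $d$ is $(m,m)$, and $m\geq2$ because $e\neq0,d$. This contradicts (iii).

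Now specialize each letter $x$ of colour $a$ to $\xi_x\,q^{(1-(Bd)_a)/2}$, where the $\xi_x$ are distinct complex numbers with product $1$. If $e$ counts the colours of $J$, then
\[
w(J)=q^{-e^{\mathsf T}B(d-e)/2}\prod_{x\in J}\xi_x.
\]
Thus $w(X)=1$, while $w(J)$ has positive order in $q$ for $J\neq\emptyset,X$. The factors $\pi$ become polynomials in $q$. By \eqref{strict}, $Z^*(X)=1+O(q^{1/2})$ at this point of the hypersurface, so the pole is present.

\medskip
\emph{Other sets give no poles.} If (i) fails, $Z(X)$ is a product of two functions of disjoint sets of letters. If (iii) fails, $Z(X)$ is given by \eqref{A2}. In neither case is there a pole along $w(X)=1$.

Suppose then that $d_a>d_{a-1}+d_{a+1}$, and let $Y=x^{(a)}$. Let $T_s$ be the operator $T$ for the one-colour alphabet $q^{-s}Y$, acting on functions of subsets of $Y$. By Lemma \ref{eig} and \eqref{A1}, it has the eigenvectors
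\[
R^s_I(S)=\pi(I,S-I)\prod_{x\in S-I}\frac1{1-q^{\abs I-s}x}\qquad(S\supset I),
\]
with eigenvalues $w(q^{-s}I)$. Write $\tilde x=q^{\abs I-s}x$. The partial fraction expansion
\[
\prod_{x\in S-I}\frac{1-q\tilde x}{1-\tilde x}=1+\sum_{x\in S-I}\frac{(1-q)\tilde x}{1-\tilde x}\,\pi(\{x\},S-I-\{x\})
\]
is equivalent to
\[
R^{s-1}_I=R^s_I-\sum_{x\in Y-I}\frac{(1-q)\tilde x\,\pi(I,\{x\})}{(1-\tilde x)(1-q\tilde x)}\,R^s_{I\cup\{x\}}.
\]
Hence the spaces $V_s$, spanned over $\mathbb Q(q,Y)$ by the $R_I^s$ with $\abs I\leq s$, satisfy $V_0\subset V_1\subset\cdots$.

Group the terms of \eqref{chain} for $Z(X)$ according to the distinct non-empty sets $G_1\supsetneq\dots\supsetneq G_p$ among $J_1-Y,J_2-Y,\dots$. Let $s_i$ count the letters of $G_i$ of colours $a\pm1$, so that $\abs Y>s_1\geq\dots\geq s_p\geq0$. Up to factors $\pi$ in the letters of $X-Y$, each group is the value at $Y$ of
\[
\frac{w(G_1)T_{s_1}}{1-w(G_1)T_{s_1}}\cdots\frac{w(G_p)T_{s_p}}{1-w(G_p)T_{s_p}}\,R^0_\emptyset.
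\]
Apply the operators from right to left. The $i$th operator acts on a combination of the $R^{s_i}_I$ with $\abs I\leq s_i$, and multiplies $R^{s_i}_I$ by $w(G_i\cup I)/(1-w(G_i\cup I))$. Here $G_i\cup I\neq X$ because $\abs I<\abs Y$. All other coefficients lie in $\mathbb Q(q,Y)$, and $Y\neq X$. So no pole along $w(X)=1$ arises. \qed

\section{Corollary \ref{C1} and the A$_{N-1}$ Rogers--Ramanujan identities}\label{S5}

For $N$, $k$ and $\nu$ as in Theorem \ref{RR}, let
\[
\Lambda=(k-\nu_1)\Lambda_0+\sum_{i=1}^{N-1}(\nu_i-\nu_{i+1})\Lambda_i.
\]
Every dominant integral weight of A$_{N-1}^{(1)}$ of level $k$ has this form, up to a multiple of $\delta$. Put $q=e^{-\delta}$, $u_N=1$ and $u_i/u_{i+1}=e^{\alpha_i}$ for $1\leq i<N$. Let
\[
\Delta(u)=(q;q)_\infty^{N-1}\prod_{1\leq i<j\leq N}\theta(u_j/u_i;q).
\]
The Weyl--Kac formula \cite[Theorem 10.4]{K} reads
\begin{equation}\label{WK}
e^{-\Lambda}\ch L(\Lambda)=\frac1{\Delta(u)}\sum_{\gamma\in Q}u^{K\gamma}q^{K\|\gamma\|^2/2}\,
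\frac{\det_{1\leq i,j\leq N}\bigl((u_iq^{\gamma_i})^{\nu_j+N-j}\bigr)}{\prod_iu_i^{\nu_i+N-i}},
\end{equation}
where $Q=\{\gamma\in\mathbb Z^N:\sum_i\gamma_i=0\}$ and $\|\gamma\|^2=\sum_i\gamma_i^2$.

\begin{theorem}\label{char}
Let $x$ consist of the letters $q^j/u_c$ and $y$ of the letters $q^ju_c$, for $j\geq1$ and $1\leq c<N$. Then
\[
e^{-\Lambda}\ch L(\Lambda)=u^{-\nu}\sum_{\la_1,\mu_1\leq k}q^{n(\la)+n(\mu)-\pp{\la'}{\mu'}}P_{\la,\nu}(x;q)P_\mu(y;q).
\]
\end{theorem}

The case $N=2$, $\nu=0$ goes back to Feigin and Stoyanovsky \cite{FS}. Fermionic formulas of a different shape are given in \cite{HK} and, for all weights, in \cite{AKS}. The idea of reaching the Weyl--Kac formula through geometric strings of variables is taken from \cite{BW,RW}.

\begin{proof}
Fix $M\geq1$, keep only the letters with $j\leq M$, and adjoin $\xi=(\xi_1,\dots,\xi_{N-1})$ to $x$. In Corollary \ref{C1}, the alphabet $z$ then consists of $\xi$ and the $N-1$ strings $q^j/u_c$ with $-M<j\leq M$. No denominator vanishes.

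A term is zero if $z_i=qz_j$ for some $i\in S$ and $j\notin S$. So we may assume that $S$ consists of a subset $H$ of $\xi$ and the letters $q^j/u_c$ with $j\leq-\gamma_c$, where $\abs{\gamma_c}\leq M$. Put $\gamma_N=d$, so that $\gamma_1+\dots+\gamma_N=\abs H$, and put $v_c=u_cq^{\gamma_c}$ for $1\leq c\leq N$. The products along the strings telescope, and the term indexed by $S$ becomes
\begin{multline}\label{term}
u^{k\gamma}q^{k(\|\gamma\|^2-\abs H)/2}\,E_M(\gamma)\,\pi(H,\xi-H)\\
\times\prod_{t\in H}\frac{t^{k+1}\prod_{c<N}(t-q^{M+1}/u_c)}{\prod_{c\leq N}(t-q/v_c)}
\prod_{t\in\xi-H}\frac{\prod_{c<N}(1-q^Mu_ct)}{\prod_{c\leq N}(1-v_ct)},
\end{multline}
where
\[
E_M(\gamma)=\prod_{c,e<N}\frac{(q^{M+1+\gamma_c}u_c/u_e;q)_{M-\gamma_c}}{(qv_c/v_e;q)_{M-\gamma_c}}
\prod_{c<N}\frac1{(qv_c/v_N;q)_{M-\gamma_c}(qv_N/v_c;q)_{M+\gamma_c}}.
\]
For $c\neq e$ and any integer $j$, we have $1/(1-q^ju_c/u_e)\in\mathbb Q(u)[[q]]$. Hence $E_M(\gamma)\in\mathbb Q(u)[[q]]$. For fixed $\gamma$ it tends $q$-adically to
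\[
E(\gamma)=\frac1{(q;q)_\infty^{N-1}\prod_{1\leq c\neq e\leq N}(qv_c/v_e;q)_\infty}.
\]

Multiply both sides of Corollary \ref{C1} by $\prod_{i<j}(\xi_i-\xi_j)$, which clears the denominator of $\pi(H,\xi-H)$. Take the coefficient of $\prod_i\xi_i^{\nu_i+N-1-i}$ and let $M\to\infty$.

On the left, we have
\begin{equation}\label{sq}
n(\la)+n(\mu)-\pp{\la'}{\mu'}=\tfrac12\sum_j(\la'_j-\mu'_j)^2-\tfrac12(\abs\la+\abs\mu).
\end{equation}
So the term $(\la,\mu)$ has $q$-order at least $(\abs\la+\abs\mu)/2-\abs\nu$, uniformly in $M$. The limit is the sum in the theorem.

On the right, the contribution of \eqref{term} has $q$-order at least $k\|\gamma\|^2/2-A(1+\|\gamma\|)$, with $A$ independent of $M$ and $\gamma$. The limit may therefore be taken termwise. Each $\xi_i$ is extracted to a power at most $k+N-2$, whereas
\[
t^{k+1}\prod_{c<N}(t-q^{M+1}/u_c)\equiv t^{k+N}\pmod{q^{M+1}}.
\]
So the terms with $H\neq\emptyset$ gain a factor $q^{M+1}$ and disappear. For $H=\emptyset$ we use the Cauchy identity $\prod_{i,c}(1-\xi_iv_c)^{-1}=\sum_\kappa s_\kappa(\xi)s_\kappa(v)$. The limit of the right side is
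\[
\sum_{\gamma\in Q}u^{k\gamma}q^{k\|\gamma\|^2/2}E(\gamma)\,s_\nu(v).
\]

To compare this with \eqref{WK}, note that
\[
E(\gamma)\,s_\nu(v)=\frac{\det(v_i^{\nu_j+N-j})}{\Delta(v)\prod_iv_i^{N-i}}.
\]
From $\theta(q^jz;q)=(-z)^{-j}q^{-\binom j2}\theta(z;q)$ we get, for $\gamma\in Q$,
\[
\Delta(v)\prod_iv_i^{N-i}=u^{-N\gamma}q^{-N\|\gamma\|^2/2}\,\Delta(u)\prod_iu_i^{N-i}.
\]
The limit is therefore $u^\nu$ times the right side of \eqref{WK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RR}]
In Theorem \ref{char} replace $q$ by $q^N$ and set $u_c=q^{c-N}$. This is the principal specialization $e^{-\alpha_i}\mapsto q$ for $0\leq i<N$. By \cite[Proposition 10.10]{K}, the left side becomes
\[
\frac{(q^K;q^K)_\infty^{N-1}\prod_{i<j}\theta(q^{\nu_i-\nu_j+j-i};q^K)}{(q^N;q^N)_\infty^{N-1}\prod_{i<j}\theta(q^{j-i};q^N)}.
\]
The denominator here equals $(q;q)_\infty^N/(q^N;q^N)_\infty$.

On the right, $y$ becomes the alphabet of Theorem \ref{RR}, $x$ becomes $q^Ny$, and $u^{-\nu}$ becomes $q^{N\abs\nu-n(\nu)-\abs\nu}$. Homogeneity and \eqref{sq} now give the stated summand. It has order at least $\abs\la+\abs\mu-\abs\nu$, so the specialized sum converges.
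\end{proof}

For $\nu=0$, formula \eqref{mod} turns the sums in Theorems \ref{char} and \ref{RR} into $q$-hypergeometric multisums with non-negative terms. The same holds for $\nu=(a)$. In that case
\[
P_{\la,(a)}=\sum_\kappa\psi_{\la/\kappa}(q)P_\kappa,
\]
summed over horizontal strips $\la-\kappa$ of size $a$. The coefficient $\psi_{\la/\kappa}(q)$ is a product of factors $1-q^{m_j(\kappa)}$ over distinct $j$ \cite[Section III.5]{M}, and these cancel against $b_\kappa(q)$.

\section{Some open problems}\label{S6}

\subsection{Sums built on the A$_n$ Cartan matrix}
Theorem \ref{RR} does not contain the identities of \cite{ASW}, because the sum sides differ. One would like sums with the A$_{N-1}$ Cartan matrix as quadratic form that reduce to those of \cite{ASW,W25} for $N=3$. We have not found the positive factor that such sums need in their last column when $N\geq4$, and this problem remains open.

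\subsection{Positivity for all weights}
If $\nu$ has more than one row, individual terms in Theorem \ref{RR} can be negative. For example, $P_{(2),(1,1)}(x;q)=-q$. A non-symmetric version of Corollary \ref{C1} might give a termwise positive formula for every $\nu$.

\subsection{The numerator of the A$_n$ sum}
Theorem \ref{poles} identifies the denominator of $Z(X)$, and \eqref{strict} then determines the numerator. For $n=2$ the numerator is $\prod_{i,j}(1-x_iy_j)$. We know of no comparably direct description for $n\geq3$.

\begin{thebibliography}{99}

\bibitem{ARW} S. P. Albion, E. M. Rains and S. O. Warnaar, \emph{AFLT-type Selberg integrals}, Comm. Math. Phys. \textbf{388} (2021), 735--791.

\bibitem{ASW} G. E. Andrews, A. Schilling and S. O. Warnaar, \emph{An A$_2$ Bailey lemma and Rogers--Ramanujan-type identities}, J. Amer. Math. Soc. \textbf{12} (1999), 677--702.

\bibitem{AKS} E. Ardonne, R. Kedem and M. Stone, \emph{Fermionic characters of arbitrary highest-weight integrable $\mathfrak{sl}_{r+1}$-modules}, arXiv:math/0504364.

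\bibitem{BW} N. Bartlett and S. O. Warnaar, \emph{Hall--Littlewood polynomials and characters of affine Lie algebras}, Adv. Math. \textbf{285} (2015), 1066--1105.

\bibitem{F1} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Principal $\widehat{\mathfrak{sl}}_3$ subspaces and quantum Toda Hamiltonian}, arXiv:0707.1635.

\bibitem{F2} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian}, Lett. Math. Phys. \textbf{88} (2009), 39--77.

\bibitem{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{GOW} M. J. Griffin, K. Ono and S. O. Warnaar, \emph{A framework of Rogers--Ramanujan identities and their arithmetic properties}, Duke Math. J. \textbf{165} (2016), 1475--1527.

\bibitem{HK} G. Hatayama, A. N. Kirillov, A. Kuniba, M. Okado, T. Takagi and Y. Yamada, \emph{Character formulae of $\widehat{sl}_n$-modules and inhomogeneous paths}, arXiv:math/9802085.

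\bibitem{HLRV} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. \textbf{177} (2013), 1147--1168.

\bibitem{HLO} Y. Huang, K. Lau and K. Ono, \emph{Rogers--Ramanujan identities from the geometry of $X^a=Y^b$}, arXiv:2609.20567.

\bibitem{K} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{La} A. Lascoux, \emph{Adding $\pm1$ to the argument of a Hall--Littlewood polynomial}, arXiv:0709.2088.

\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{RW} E. M. Rains and S. O. Warnaar, \emph{Bounded Littlewood identities}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1317.

\bibitem{St} J. R. Stembridge, \emph{Hall--Littlewood functions, plane partitions, and the Rogers--Ramanujan identities}, Trans. Amer. Math. Soc. \textbf{319} (1990), 469--498.

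\bibitem{W06} S. O. Warnaar, \emph{Hall--Littlewood functions and the A$_2$ Rogers--Ramanujan identities}, Adv. Math. \textbf{200} (2006), 403--434.

\bibitem{W10} S. O. Warnaar, \emph{The $\mathfrak{sl}_3$ Selberg integral}, Adv. Math. \textbf{224} (2010), 499--524.

\bibitem{W25} S. O. Warnaar, \emph{An A$_2$ Bailey tree and A$_2^{(1)}$ Rogers--Ramanujan-type identities}, J. Eur. Math. Soc. (2025), arXiv:2303.09069.

\end{thebibliography}

\end{document}
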